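\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Scal}{{\rm Scalar}}
\newcommand{\Diam}{{\rm Diam}}
\newcommand{\MinA}{{\rm MinA}}
\newcommand{\Area}{{\rm Area}}
\newcommand{\m}{\mathbf{m}}

\begin{document}
\title[Scalar curvature compactness with a Killing field]{Scalar Curvature Compactness for Three-Manifolds with a Nowhere Vanishing Killing Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed oriented three-manifolds with nonnegative scalar curvature, an upper bound on volume, and a positive lower bound on the areas of closed minimal surfaces. Wang and Wang proved a compactness theorem for those which are warped products on $\Sph^2\times\Sph^1$ with a rotationally symmetric base. We prove compactness assuming only that there is a nowhere vanishing Killing field.

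Such manifolds have bounded diameter and finitely many diffeomorphism types. Modulo diffeomorphisms, the metrics subconverge in every $L^p$ with $p<\infty$ and weakly in every $W^{1,q}$ with $q<2$, and the limit has nonnegative scalar curvature in a distributional sense. They also subconverge in the Gromov--Hausdorff and intrinsic flat senses. We compute the mass and the tangent cones of the intrinsic flat limit, and so determine exactly when the convergence preserves volume and when the tangent cones are Euclidean. The diameter bound fails if the Killing field may vanish.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A lower bound on scalar curvature gives little control of distances, because it permits thin tunnels and deep wells. Tunnels contain small minimal surfaces, and wells are negligible for the intrinsic flat distance of Sormani and Wenger \cite{SW}. These observations underlie the following conjecture, which goes back to Gromov \cite{Gromov} and is formulated in \cite[Section 4]{Sormani}. Here $\MinA$ is the infimum of the areas of closed embedded minimal surfaces.

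\begin{conjecture}[Gromov--Sormani]\label{conj}
A sequence of closed oriented Riemannian three-manifolds with $\Scal\ge0$, $\Vol\le V_0$, $\Diam\le D_0$ and $\MinA\ge A_0>0$ subconverges in the volume-preserving intrinsic flat sense. The limit is a geodesic space, has Euclidean tangent cones almost everywhere, and has nonnegative scalar curvature in a generalized sense.
\end{conjecture}

Park, Tian and Wang \cite{PTW} treated rotationally symmetric manifolds. Tian and Wang \cite{TW} obtained limits of class $W^{1,q}$, $q<2$, for circles warped over the round sphere. An example of Sormani, Tian and Wang \cite{STW} shows that this range is sharp. Conformal classes were considered by Allen, Tian and Wang \cite{ATW}. Kazaras and Xu \cite{KX} found the drawstrings, which shrink a fiber of a warped product to a point without violating the hypotheses. They also proved $W^{1,q}$ stability for warped three-tori. For surfaces such as the base of a warped product with $\Scal\ge0$, Xu \cite{Xu} proved H\"older compactness, given bounds on diameter and area.

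The closest result to ours is due to C.~Wang and Z.~Wang \cite{WW}. They study
\begin{equation}\label{WW}
g=\varphi^{-2}h+\varphi^2d\xi^2\quad\text{on }\Sph^2\times\Sph^1,\qquad h=dr^2+u(r)^2d\theta^2,
\end{equation}
and prove a diameter bound, $L^p$, Gromov--Hausdorff and intrinsic flat subconvergence, and nonnegativity of the distributional scalar curvature of the limit.

In this paper we remove the rotational symmetry, the warped product structure, and the restriction on the topology. We say that a closed connected oriented $(M^3,g)$ satisfies condition $\Lambda$ if
\begin{equation}\label{Lambda}
\begin{cases}
g\text{ has a nowhere vanishing Killing field }X,\\
\Scal_g\ge0,\qquad \Vol_g(M)\le V_0,\qquad \MinA(M,g)\ge A_0>0.
\end{cases}
\end{equation}
The closure of the flow of $X$ is a torus, in which the generators of circle subgroups are dense. We may therefore assume that $X$ generates an effective action of $\Sph^1=\R/2\pi\mathbb Z$ without fixed points. No bound on the orders of the isotropy groups is imposed.

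\begin{theorem}[Uniform estimates]\label{thm1}
If $(M,g)$ satisfies $\Lambda$, then $M$ has a smooth $\Sph^1$-invariant metric $g_0$ with
\begin{equation}\label{bg}
\Diam_{g_0}(M)\le C(\Lambda),\quad {\rm inj}_{g_0}\ge C(\Lambda)^{-1},\quad |\nabla^k{\rm Rm}_{g_0}|\le C(\Lambda,k)\quad(k\ge0),
\end{equation}
such that for all $1\le p<\infty$ and $1\le q<2$,
\begin{equation}\label{main}
\|g\|_{L^p(g_0)}+\|g^{-1}\|_{L^p(g_0)}+\|\nabla^{g_0}g\|_{L^q(g_0)}\le C(\Lambda,p,q).
\end{equation}
In particular, $d_g\le C(\Lambda,\alpha)\,d_{g_0}^\alpha$ for $0<\alpha<1$, the diameter of $(M,g)$ is at most $C(\Lambda)$, and only finitely many diffeomorphism types occur.
\end{theorem}

Here $C(\Lambda)$ depends only on $V_0$ and $A_0$. To describe the proof, write
\begin{equation}\label{form}
g=e^{-2f}h+e^{2f}\eta^2,\qquad e^f=|X|_g,\qquad \eta=e^{-2f}g(X,\cdot),
\end{equation}
where $h$ is a metric on the orbifold $B=M/\Sph^1$. As in \cite{KX,Xu,WW}, the metric $h$ has nonnegative curvature, which controls the Dirichlet energy of $f$. The central estimate of \cite{WW} is a bound for the diameter of $h$. That estimate is false here: on the standard $\Sph^2\times\Sph^1$, the field $\partial_\xi+N\partial_\theta$ has a base of diameter comparable to $N$. Instead we regard the base as a conformal cylinder and average over its circles. This gives a torus-invariant metric which has nonnegative scalar curvature up to an integrable error, and which can be analyzed without reference to $X$.

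\begin{theorem}[Analytic convergence]\label{thm2}
Let $(M_i,g_i)$ satisfy $\Lambda$, with Killing fields $X_i$. After passing to a subsequence, rescaling the $X_i$, and identifying the $M_i$ with one manifold $M$ by diffeomorphisms, we have
\[
g_i^{\pm1}\to g_\infty^{\pm1}\ \text{ in }L^p\quad(p<\infty),\qquad g_i\rightharpoonup g_\infty\ \text{ in }W^{1,q}\quad(q<2).
\]
In particular $\Vol_{g_i}(M)\to\Vol_{g_\infty}(M)>0$. The fields $X_i$ converge smoothly to a field $X$ which preserves $g_\infty$ and vanishes at most on finitely many circles.
\end{theorem}

The limit of the distances is not determined by $g_\infty$. Its infinitesimal structure depends on one further function $\psi$, which measures how much the orbits are shortened. Put
\[
J(\psi)=\begin{cases}\frac{3\sqrt3}{2}\,\psi(1-\psi^2),&0\le\psi\le1/\sqrt3,\\ 1,&1/\sqrt3\le\psi\le1.\end{cases}
\]

\begin{theorem}[Gromov--Hausdorff and intrinsic flat convergence]\label{thm3}
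Let $g_i$ converge as in Theorem \ref{thm2}. Along a subsequence the following hold.
\begin{enumerate}
\item The distances $d_{g_i}$ converge uniformly to a pseudodistance $d_*$. The manifolds converge in the Gromov--Hausdorff sense to the compact geodesic space $M_*=M/\{d_*=0\}$.
\item At almost every $x\in M$, $d_*$ has a metric differential $N_x$, and the ratio $\psi(x)=N_x(X)/|X|_{g_\infty}$ lies in $[0,1]$. At almost every $x$ with $\psi(x)>0$,
\begin{equation}\label{norm}
N_x(v)=\min_{t\in\R}\big(|v-tX|_{g_\infty}+\psi(x)|tX|_{g_\infty}\big),
\end{equation}
and the tangent cone of $M_*$ at $x$ is $(T_xM,N_x)$. It is Euclidean if and only if $\psi(x)=1$.
\item The manifolds converge in the intrinsic flat sense to the space defined by an integral cycle $T$ on $M_*$, whose mass measure is the image of $J(\psi)\,d\vol_{g_\infty}$. Thus the convergence is volume preserving if and only if $\psi\ge1/\sqrt3$ almost everywhere.
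\end{enumerate}
\end{theorem}

For the class \eqref{WW}, and for all torus-invariant metrics, one has $\psi=1$; see Remark \ref{rem}.

We turn to scalar curvature. The definition of Lee and LeFloch \cite{LL} requires $g\in W^{1,2}_{loc}$ and $g^{\pm1}\in L^\infty_{loc}$. In \cite{WW} this fails only along two circles, where the pairing is taken as an improper integral. For the larger class of Theorem \ref{thm2} we divide by the length of a Killing field. This produces a distribution on all of $M$, defined in \eqref{S}.

\begin{theorem}[Nonnegative distributional scalar curvature]\label{thm4}
The metric $g_\infty$ is invariant under a smooth nowhere vanishing field $X'$, which can be taken to be $X$ if $X$ has no zeros. The distribution $|X'|_{g_\infty}^{-1}\Scal_{g_\infty}d\vol_{g_\infty}$ is a nonnegative measure on $M$. Moreover, $g_\infty$ has nonnegative scalar curvature in the sense of Lee--LeFloch on every open set where it has the regularity their definition requires.
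\end{theorem}

Finally, neither the function $\psi$ nor the nonvanishing of the Killing field can be dispensed with.

\begin{theorem}[Sharpness]\label{thm5}\leavevmode
\begin{enumerate}
\item Every lower semicontinuous function $\Sph^2\to[0,1]$ is the function $\psi$ of a sequence of warped products on $\Sph^2\times\Sph^1$ which satisfies $\Lambda$ and converges, as in Theorem \ref{thm2}, to the standard product metric.
\item There are rotationally symmetric metrics on $\Sph^3$ with $\Scal>0$, bounded volume, $\MinA$ bounded away from zero, and arbitrarily large diameter.
\end{enumerate}
\end{theorem}

So the volume and tangent cone assertions of Conjecture \ref{conj} do not hold throughout our class, and Theorem \ref{thm3} says exactly when they do. Part (1) uses the drawstrings of \cite{KX,KX2}, placed densely as in the higher dimensional examples of Lee, Naber and Neumayer \cite{LNN}.

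\medskip
{\bf Organization of the paper.}
Section \ref{s2} constructs coordinates on the base. Section \ref{s3} proves Theorems \ref{thm1} and \ref{thm2}. Sections \ref{s4} and \ref{s5} prove Theorems \ref{thm3} and \ref{thm4}. The examples are in Appendix \ref{app}.

\section{Uniform coordinates on the base spaces}\label{s2}

We first record what the hypotheses say about the base. We then choose a conformal model of the base in which curvature does not concentrate too much, and straighten the conformal factor by a flow. All constants in this section are universal.

\subsection{Basic consequences of the hypotheses}
Since $M$ is oriented, $B$ is an oriented orbifold whose singularities are cone points. Let $\Omega=d\eta$, a two-form on $B$, and let $\mu=K_h\,dA_h$ be the curvature measure of $h$.

\begin{lemma}\label{scal}
For the metric \eqref{form}, we have $d\vol_g=e^{-f}dA_h\wedge\eta$ and
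\[
\Scal_g=2e^{2f}\big(K_h-|df|_h^2-\tfrac14e^{4f}|\Omega|_h^2\big),\qquad |\Omega|_h:=|\Omega/dA_h|.
\]
The torus over an embedded closed curve $\gamma$ avoiding the cone points has area $2\pi L_h(\gamma)$. Its mean curvature is $e^f$ times the geodesic curvature of $\gamma$.
\end{lemma}
\begin{proof}
For the quotient metric $k=e^{-2f}h$, O'Neill's formula reads $\Scal_g=2K_k-2e^{-f}\Delta_ke^f-\frac12e^{2f}|\Omega|_k^2$. Substitute $K_k=e^{2f}(K_h+\Delta_hf)$. The volume and area formulas are immediate, and the mean curvature follows by first variation.
\end{proof}

Thus $K_h\ge0$. If the orbifold Euler characteristic is zero, then $K_h$, $df$ and $\Omega$ vanish, and $g$ is flat. Otherwise $B$ is a sphere with at most three cone points.

\begin{lemma}\label{minA}
Let $M'\to M$ be a finite Riemannian covering.
\begin{enumerate}
\item If $M'$ is swept out by an increasing family of domains bounded by a smooth family of surfaces of area at most $U$, then $\MinA(M)\le U$.
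\item If a closed oriented surface in $M'$ of area $U$ has nonzero image in $H_2(M;\mathbb Z)$, then $\MinA(M)\le U$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the images of the domains sweep out $M$ and have perimeter at most $U$. The Almgren--Pitts theorem \cite{Pitts,MN} gives a closed embedded minimal surface whose area is at most the width. In (2), minimize mass in the homology class.
\end{proof}

\subsection{Choice of a conformal model}
Let $\mathcal C=\R\times\Sph^1$ be the cylinder with metric $ds^2+d\theta^2$. We also write $\mu$ for the lift of $\mu$ to a covering.

\begin{lemma}\label{poles}
If $g$ is not flat, there is a Galois orbifold covering $B'\to B$, with group $\Gamma$, of one of the following types.
\begin{itemize}
\item[(P)] $B'$ is conformally the unit sphere $S$, and $\Gamma$ is the rotation group of a regular polyhedron.
\item[(C)] $|\Gamma|\le2$, and $B'$ has a $\Gamma$-invariant pair of points, the poles, whose complement has no cone points and is conformally $S=\mathcal C$.
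\end{itemize}
Moreover, for a universal $r_0>0$, every disc of radius $r_0$ in $S$ has $\mu$-mass at most $5\pi/3$.
\end{lemma}
\begin{proof}
We distinguish cases by the orders of the cone points, and compute total masses by Gauss--Bonnet. We take $r_0\le1/20$.

For $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, take the universal covering. Every $\Gamma$-orbit has at least four points. Hence a small disc has four disjoint translates, and its mass is at most $\pi$.

For $(2,2,n)$, take the double covering branched at two points of order two, with poles over the third point. The total mass is $4\pi/n$, which suffices if $n\ge3$. If $n=2$, then $\mu(B)=\pi$. Fix disjoint standard neighborhoods of the three points, and let the third point be the one whose neighborhood has the largest mass. A small disc in $\mathcal C$ either injects into $B$ or lies over the neighborhood of a branch point. In both cases its mass is at most $\pi$.

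For two cone points of orders other than $(2,2)$, take them as poles. The total mass is at most $5\pi/3$.

In the remaining cases, call a set \emph{heavy} if its mass is at least $5\pi/3$. Choose a conformal coordinate $\zeta\in\mathbb C\cup\{\infty\}$ as follows. For $(2,2)$, put the cone points at $0$ and $\infty$. Otherwise put the cone point, if there is one, at $\infty$, and arrange that $D^*=\{|\zeta|\le1\}$ has the least radius among heavy closed Euclidean discs.

If no disc $D=\{|\zeta-x|\le\rho\}$ with $\rho<|x|/10$ is heavy, the poles $0,\infty$ will do. Otherwise choose a heavy $D$ minimizing $\rho/|x|$. This is possible because $\mu$ is finite and has no atoms. Then no disc of radius $\rho/2$ centered in $D$ is heavy.

For $(2,2)$, pass to the covering $\sqrt\zeta$, with poles $\pm\sqrt x$. The cylindrical line element is $|x/\zeta|^{1/2}|d\zeta|/|\zeta-x|$, and the two lifts of $D$ are disjoint heavy sets. In the other case $\rho\ge1$, so $D$ and $D^*$ are disjoint heavy sets. Hence $\mu(B)>3\pi$ and there is no cone point. We then take the poles $0,x$, with line element $|x/\zeta||d\zeta|/|\zeta-x|$, which is at least $|d\zeta|/3$ on the doubled disc $2D^*$.

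In both cases the line element is at least $|d\zeta|/(3\rho)$ on the doubled disc $2D$. By the minimality of $D$ and $D^*$, a heavy disc of radius $r_0$ in $\mathcal C$ can meet neither of the two heavy sets. Since the total mass is $4\pi<3\cdot5\pi/3$, there is no such disc.
\end{proof}

Pulling back $M\to B$ gives a covering $M'\to M$ with group $\Gamma$, whose action commutes with a circle action with quotient $B'$. We work equivariantly on $M'$.

\subsection{Straightening the conformal factor}
Conformal coordinates do not suffice for \eqref{main}, since $h$ may be close to a cone. The next lemma corrects this. It adapts the quasiconformal flow of Bonk, Heinonen and Saksman \cite{BHS}; see also \cite{BL} for bi-Lipschitz parametrizations of surfaces.

Write $h_S$ and $|x-y|$ for the metric and the distance of $S$, and put $r_1=r_0/3$. Let $\chi\in C_c^\infty(0,r_1)$ satisfy $0\le\chi\le1$ and $|t\chi'(t)|\le10$. Let $0\le\nu\le\mu/2\pi$ be a compactly supported $\Gamma$-invariant measure on $S$. Define
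\begin{equation}\label{W}
E(r)=\int_r^\infty\chi(t)\frac{dt}t,\qquad W(x)=\int E(|x-y|)\,d\nu(y)\ge0.
\end{equation}

\begin{lemma}\label{flow}
The integral of $e^{7W/3}$ over any unit disc is at most $C$. There is a compactly supported $\Gamma$-equivariant isotopy of $S$ from the identity to a map $\Phi$, with $|\Phi(x)-x|\le C$, such that $k=\Phi_*(e^{2W}h_S)$ satisfies
\[
C^{-1}h_S\le k\le Ch_S,\qquad \big(|k-h_S|+|\nabla k|\big)(x)\le C\int_{|x-y|\le C}\frac{d(\Phi_*\nu)(y)}{|x-y|}.
\]
\end{lemma}
\begin{proof}
{\bf Step 1: distances.} For $0\le t\le1$ let $h_t=e^{2tW}h_S$, and put
\[
W_y(r)=\int E\big(\sqrt{r^2+|y-z|^2}\big)\,d\nu(z),\qquad R_{t,y}(r)=re^{tW_y(r)}.
\]
Discs of radius $r_0$ have $\nu$-mass at most $5/6$. Hence $\log R_{t,y}$, as a function of $\log r$, has derivative in $[1/6,1]$ and bounded second derivative. Also $R_{t,y}(r)=r$ for $r\ge r_1$. Since $E$ is nonincreasing and $1$-Lipschitz in $\log r$,
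\begin{equation}\label{Wy}
-C\le W(x)-W_y(r)\le C+\int\log^+\frac r{|x-z|}\,d\nu(z)\qquad\text{if }|x-y|\le r.
\end{equation}
For $r\le r_1$, the last integral involves mass at most $5/6$. By Jensen's inequality its exponential is at most an average of the functions $\max\{1,r/|x-z|\}^{5/6}$. This proves the integral bound, because $\frac73\cdot\frac56<2$. Integrating along the segment from $y$ to $x$, subdivided if it is longer than $r_1$, it also gives the upper bound in
\begin{equation}\label{dt}
C^{-1}R_{t,y}(|x-y|)\le d_{h_t}(x,y)\le CR_{t,y}(|x-y|).
\end{equation}
The lower bound follows from the first inequality in \eqref{Wy}.

{\bf Step 2: the flow.} The function $E_{t,y}=E\circ R_{t,y}^{-1}$ is constant on a fixed neighborhood of $0$, vanishes for $r\ge r_1$, and satisfies $r|E_{t,y}'|+r^2|E_{t,y}''|\le C$. Picard iteration therefore solves $\partial_t\Phi_t=v_t\circ\Phi_t$, $\Phi_0={\rm id}$, where
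\[
v_t(x)=\int E_{t,y}(|x-\Phi_ty|)\,\nabla_x\tfrac12|x-\Phi_ty|^2\,d\nu(y).
\]
The fields $v_t$ are smooth, compactly supported and equivariant, and $|v_t|\le C$.

Let $L(t)$ be the least number with $e^{-2L}h_t\le\Phi_t^*h_S\le e^{2L}h_t$. By \eqref{dt},
\[
\big|E_{t,y}(|\Phi_tx-\Phi_ty|)-E(|x-y|)\big|\le C(1+L(t)).
\]
Differentiating $v_t$, we obtain
\[
|\nabla v_t(\Phi_tx)-W(x)\,{\rm Id}|\le C(1+L(t))\,\nu\{y:|x-y|\le C\}.
\]
The left side bounds $|\partial_t\log(e^{-tW(x)}|D\Phi_t\,e|)|$ for every nonzero $e\in T_xS$. Gronwall's inequality gives $L\le C$, and then the asserted bound for $|k-h_S|$, with $\Phi=\Phi_1$.

{\bf Step 3: derivatives.} The time derivative of the Levi-Civita connection of $\Phi_t^*h_S$ has $h_t$-norm at $x$ at most
\[
C|\nabla^2v_t|(\Phi_tx)\le C\int_{|x-y|\le C}\frac{d\nu(y)}{R_{t,y}(|x-y|)}.
\]
Its $h_1$-norm has the additional factor $e^{(t-1)W(x)}$. By the first inequality in \eqref{Wy}, it is bounded by the same expression with $R_{1,y}$ in place of $R_{t,y}$. So is $e^{-W}|\nabla W|$, which controls the difference of the connections of $h_1$ and $h_S$. Integrating in $t$ bounds the difference of the connections of $h_1$ and $\Phi^*h_S$. Since $R_{1,y}(|x-y|)$ is comparable to $|\Phi x-\Phi y|$, this is the estimate for $\nabla k$.
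\end{proof}

Lifting the isotopy horizontally gives a diffeomorphism of $M'$ which commutes with $\Sph^1$ and $\Gamma$. A superscript $\sharp$ denotes push-forward by it. It suffices to prove Theorem \ref{thm1} for $g^\sharp$.

\section{Uniform estimates and convergence of the metrics}\label{s3}

We dispose of the flat case and of case (P) first. The rest of the section treats case (C), in which the base may be arbitrarily long. We write $a\approx b$ when $C^{-1}b\le a\le Cb$. Constants may now depend on $V_0$, $A_0$ and the exponents $p<\infty$ and $1<q<2$. In verifying \eqref{bg}, Cheeger's lemma lets us replace the injectivity radius bound by a lower bound on volume.

\subsection{The flat and polyhedral cases}
A flat $M$ is covered by a flat torus $M'$ with degree at most six. A primitive vector $\alpha$ of the dual lattice defines parallel tori of area $|\alpha|\Vol(M')$. Sweeping out by slabs gives $A_0\le2|\alpha|\Vol(M')$. Thus $|\alpha|$ is bounded below, and Minkowski's theorem gives $\Vol(M')\approx1$. By Mahler's compactness theorem, $g_0=g$ satisfies \eqref{bg}.

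In case (P), write $h=e^{2w}h_S$, so that $(1-\Delta w)\,dA_S=\mu$. The Green function of $S$ differs from $-\frac1{2\pi}\log|x-y|$ by a Lipschitz function. In \eqref{W} take $\nu=\mu/2\pi$, and let $\chi=1$ on $[\epsilon,r_1/2]$ with $\epsilon$ sufficiently small. Then $\|w-W-\log U\|_{C^1}\le C$ for some number $U>0$. By Lemma \ref{flow}, $U^{-2}h^\sharp$ is comparable to $h_S$ and bounded in $W^{1,q}$.

Let $c$ be the mean of $f^\sharp$, and put $\ell=Ue^{-c}$. By Lemma \ref{scal}, $f^\sharp-c$ is bounded in $W^{1,2}$. Trudinger's inequality then bounds $e^{\pm(f^\sharp-c)}$ in $L^p$. Lemmas \ref{scal} and \ref{minA}(1) give
\[
\|\Omega^\sharp\|_{L^q(h_S)}\le C\ell^2/U,\qquad U\ell\le CV_0,\qquad A_0\le CU.
\]
Write $\eta^\sharp=\eta_0+*d\phi$, where the $\Gamma$-invariant connection $\eta_0$ has constant curvature. This curvature is not zero. Otherwise $\Gamma$ would act on $M'=\Sph^2\times\Sph^1$ by rotations and a character; as the action is free, the character would be injective and $\Gamma$ cyclic. Hence $2\pi\le|\int\Omega^\sharp|\le C\ell^2/U$. It follows that $U\approx\ell\approx1$, that the degree of $M'\to S$ is bounded, and that $\|d\phi\|_{W^{1,q}}\le C$. So $g_0=h_S+\eta_0^2$ satisfies \eqref{bg} and \eqref{main}.

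\subsection{The averaged metric}
From now on we are in case (C). Write $h=e^{2w}(ds^2+d\theta^2)$ and $\Omega=\beta\,ds\wedge d\theta$, and identify $\mu$ with its density. Lemma \ref{scal} becomes
\begin{equation}\label{pde}
\mu=-\Delta w\ge|\partial f|^2+\tfrac14e^{4f-2w}\beta^2,\qquad\int_{\mathcal C}\mu\le4\pi,
\end{equation}
where $\partial=(\partial_s,\partial_\theta)$. For a function on $\mathcal C$, a bar denotes its mean over $\theta$, a tilde the remainder, and a prime the derivative in $s$. Set
\begin{gather*}
\kappa=\bar w',\qquad u=e^{\bar w},\qquad\sigma=e^{\bar w-\bar f},\qquad Y=e^{\bar w-2\bar f},\\
Q_n=[n,n+1]\times\Sph^1,\qquad\mu_n=\sum_je^{-|n-j|}\mu(Q_j),\qquad\delta_n=|\kappa(n)|+\mu_n^{1/2}.
\end{gather*}
Note that $\sum\mu_n\le C$. If the poles have orders $p_\pm$, then $\kappa$ decreases from $1/p_-$ to $-1/p_+$. Hence $\inf_n\delta_n>0$, and
\begin{equation}\label{slow}
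|\kappa|\le1,\qquad|\bar f(s)-\bar f(t)|\le C|s-t|^{1/2}.
\end{equation}

The bounded function $\tilde w$ is the convolution of $\mu$ with $-\frac1{2\pi}\log|1-e^{-|s|+i\theta}|$. Away from the origin, this kernel and its gradient are $O(e^{-|s|})$. Near the origin it differs from $-\frac1{2\pi}\log|x|$ by a Lipschitz function. Together with \eqref{pde}, this gives
\begin{equation}\label{osc}
\|\tilde w\|_{W^{1,q}(Q_n)}\le C\mu_n,\qquad\|\tilde f\|_{W^{1,2}(Q_n)}\le C\mu_n^{1/2}.
\end{equation}
In \eqref{W}, let $\nu$ be the restriction of $\mu/2\pi$ to a sufficiently long compact cylinder, and let $\chi=1$ on $[\epsilon,r_1/2]$ with $\epsilon$ sufficiently small. The density $\mu$ is bounded and tends to zero at both ends, so the error caused by these truncations is smaller in $C^1$ than $\inf\delta_n$. Thus
\begin{equation}\label{rest}
|w-W-\bar w|+|\partial(w-W)|\le C\delta_n\quad\text{on }Q_n.
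\end{equation}

\begin{lemma}\label{strip}
There are a trivialization of $M'$ over $\mathcal C$ and a primitive $\bar a$ of $\bar\beta$ such that
\[
\bar g=\sigma^2(ds^2+d\theta^2)+e^{2\bar f}(d\xi+\bar a\,d\theta)^2
\]
extends to a smooth $\Gamma$-invariant metric on $M'$. With pointwise norms taken in $\bar g$, and integrals taken with respect to $ds\,d\theta$,
\[
\big\||g^\sharp|+|(g^\sharp)^{-1}|\big\|_{L^p(Q_n)}\le C,\qquad\big\||g^\sharp-\bar g|+|\partial_sg^\sharp|+|\partial_\theta g^\sharp|\big\|_{L^q(Q_n)}\le C\delta_n.
\]
\end{lemma}
\begin{proof}
By \eqref{slow}, the quantities $u$, $\sigma$ and $Y$ change by bounded factors over bounded intervals of $s$. The same holds for $\mu_n$ and $\delta_n$. Since $W\ge0$, the map $\Phi^{-1}$ is uniformly Lipschitz. Lemma \ref{flow} and \eqref{rest} therefore give
\begin{equation}\label{hs}
h^\sharp\approx u^2h_S,\qquad\|u^{-2}h^\sharp-h_S\|_{W^{1,q}(Q_n)}\le C\delta_n.
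\end{equation}

The Dirichlet energy is conformally invariant, so $\|\partial f^\sharp\|_{L^2(Q_n)}\le C\delta_n$. Changing variables and using $e^{2W}\in L^{7/6}$, we also get
\[
\int_{Q_n}|f^\sharp-\bar f(n)|\le C\int_{|s-n|\le C}|f-\bar f(n)|\,e^{2W}\le C\delta_n.
\]
Hence, by the Poincar\'e and Trudinger inequalities,
\begin{equation}\label{fs}
\|f^\sharp-\bar f\|_{W^{1,2}(Q_n)}\le C\delta_n,\qquad\|e^{\pm(f^\sharp-\bar f)}\|_{L^p(Q_n)}\le C.
\end{equation}
Lemma \ref{scal} bounds $u^{-1}e^{2f^\sharp}\beta^\sharp$ in $L^2(Q_n)$ by $C\delta_n$, where $\Omega^\sharp=\beta^\sharp ds\wedge d\theta$. Therefore $\|\beta^\sharp\|_{L^q(Q_n)}\le CY(n)\delta_n$.

It remains to choose the gauge. Fix an even function $\zeta\in C_c^\infty(-1,1)$ of $s$ with $\int_{\mathcal C}\zeta=1$. Fix an odd vector field $\mathcal K$, supported in $\{|s|<1\}$, whose divergence is the Dirac mass at the origin minus $\zeta$. We take $\mathcal K$ to be a cutoff of $x/(2\pi|x|^2)$ plus a smooth field. Let $\alpha$ be the contraction of $\mathcal K*\beta^\sharp$ with $ds\wedge d\theta$. By the Calder\'on--Zygmund inequality,
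\begin{equation}\label{as}
d\alpha=(\beta^\sharp-\zeta*\beta^\sharp)\,ds\wedge d\theta,\qquad\|\alpha\|_{W^{1,q}(Q_n)}\le CY(n)\delta_n.
\end{equation}
The form $\alpha$ is $\Gamma$-invariant. It is smooth on $B'$, because it is an integral of contractions of translates of $\Omega^\sharp$ with constant fields, and the translations of $\mathcal C$ act smoothly on $B'$.

The connection $\eta^\sharp-\alpha$ has rotationally symmetric curvature. In a suitable trivialization it is therefore $d\xi+\hat a(s)\,d\theta$, with $\hat a'=\zeta*\beta^\sharp$. Since $\Gamma$ preserves this form, it acts affinely in $(s,\theta,\xi)$. Normalize $\bar a$ by $\bar a(-\infty)=\hat a(-\infty)$. The limits at $+\infty$ then agree too, and $(\hat a-\bar a)\,d\theta$ is a smooth $\Gamma$-invariant form on $B'$. The functions $\tilde w$ and $\bar f$ are smooth on $B'$. Thus $\bar g$ is smooth and $\Gamma$-invariant.

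Finally, $2\pi(\hat a-\bar a)(s)$ is the integral of $\Omega^\sharp$ against a bounded function supported within distance $C$ of $\{s\}\times\Sph^1$, because $\Phi$ has bounded displacement. So $|\hat a-\bar a|+|\hat a'|\le CY\delta_n$ on $Q_n$. For a one-form $\gamma$ on $\mathcal C$ we have $|e^{\bar f}\gamma|_{\bar g}=|\gamma|_{h_S}/Y$. The lemma now follows from \eqref{hs}--\eqref{as} and the Sobolev and H\"older inequalities, applied to
\[
g^\sharp=e^{-2f^\sharp}h^\sharp+e^{2f^\sharp}(d\xi+\hat a\,d\theta+\alpha)^2.\qedhere
\]
\end{proof}

Put $r=\int_{-\infty}^s\sigma\in(0,\ell)$, and denote $d/dr$ by a dot. Then
\[
\bar g=dr^2+G(r),\qquad G=\frac uY\,|d\xi+z\,d\theta|^2,\qquad z=\bar a+iY.
\]
The flat torus $G(r)$ has area $4\pi^2u$, modulus $z$, and mean curvature $H=\dot u/u=\kappa/\sigma$. Let $|\dot z|$ denote the speed of $z$ in the hyperbolic half-plane. It does not depend on the basis of the lattice. The condition $\Scal_{\bar g}\ge0$ would read $|\dot z|^2\le-4\dot H-3H^2$. Averaging preserves this up to an integrable error.

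\begin{lemma}\label{ode}
We have $-4\dot H-3H^2\ge0$ and $\bar\mu\le-2\sigma^2\dot H$. Moreover,
\[
|\dot z|\le\sqrt{-4\dot H-3H^2}+\mathcal E,\qquad\text{where }\mathcal E\ge0,\quad\int_0^\ell\mathcal E\,dr\le C.
\]
\end{lemma}
\begin{proof}
Let $b(s)^2$ be the mean of $e^{4f-2w}\beta^2$. By \eqref{pde}, $-\kappa'=\bar\mu\ge(\bar f')^2+b^2/4$. Hence $-\sigma^2\dot H=\bar\mu+\kappa^2-\kappa\bar f'\ge\bar\mu/2$, and
\[
\sigma^2(-4\dot H-3H^2)=4\bar\mu+\kappa^2-4\kappa\bar f'\ge(\kappa-2\bar f')^2+b^2.
\]
On the other hand, $\sigma^2|\dot z|^2=(\kappa-2\bar f')^2+\bar\beta^2/Y^2$. Put $F=2\tilde w-4\tilde f$. By Cauchy--Schwarz, $\bar\beta^2/Y^2\le b^2(1+\tau)$, where $\tau(s)\ge0$ is the mean of $e^F-1-F$. So we may take $\mathcal E=|b|\sqrt\tau/\sigma$.

By \eqref{rest}, $e^F-1-F\le CF^2e^{2W}e^{4|\tilde f|}$. With norms on $Q_n$, Lemma \ref{flow} and \eqref{osc} give
\[
\int_n^{n+1}\tau\,ds\le C\|F\|_{L^{28}}^2\|e^{2W}\|_{L^{7/6}}\|e^{4|\tilde f|}\|_{L^{14}}\le C\mu_n.
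\]
Thus $\int\tau\,ds\le C$. Since also $\int b^2ds\le C$, we get $\int\mathcal E\,dr\le C$.
\end{proof}

The proof also shows that $G$ changes by a bounded factor on each interval $n\le s\le n+1$.

\subsection{Uniform bounds for the averaged metric}
The translations in $(\theta,\xi)$ extend to an isometric torus action on $(M',\bar g)$. At $r=0$ and $r=\ell$, the circles generated by primitive lattice vectors $\m_-$ and $\m_+$ collapse. Put $\lambda_\pm=|\m_\pm|_G$ and $\rho=\min\{r,\ell-r\}$. A star denotes the value at $r=\ell/2$.

Take lattice coordinates $(\vartheta,t)$ with $\partial_\vartheta=\m_-$, and write $\lambda=\lambda_-$. Then
\[
G=\lambda^2(d\vartheta+x\,dt)^2+(u/\lambda)^2dt^2
\]
for a function $x(r)$, and the modulus in this basis is $x+iu/\lambda^2$. Fix a cutoff $\chi_0$ which is $0$ near $0$ and $1$ near $1/2$. For $r\le\ell/2$ define
\[
g_0=dr^2+\lambda_0^2(d\vartheta+x_*dt)^2+(u_*/\lambda_*)^2dt^2,\qquad\lambda_0=r+\chi_0(r/\ell)(\lambda_*-r).
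\]
Define $g_0$ in the same way on the other half. Both definitions give $dr^2+G_*$ near $r=\ell/2$. The metric $g_0$ is smooth on $M'$ and independent of the choice of bases, so it is invariant under $\Gamma$ and under the torus.

\begin{proposition}\label{oneD}
The metric $g_0$ satisfies \eqref{bg}. Moreover $\ell\approx u_*\approx\lambda_{\pm*}\approx1$, and for every $\epsilon>0$,
\[
C_\epsilon^{-1}\rho^\epsilon g_0\le\bar g\le C_\epsilon\rho^{-\epsilon}g_0,\qquad C_\epsilon^{-1}\rho^{1+\epsilon}\le u\le C_\epsilon\rho^{1-\epsilon}.
\]
\end{proposition}
\begin{proof}
{\bf Step 1: two differential inequalities.} By Lemma \ref{ode}, $u^{3/4}$ is concave. Hence
\begin{equation}\label{conc}
|H|\le\frac4{3\rho},\qquad\max u\approx u_*,\qquad\int_0^\ell u\,dr\approx u_*\ell.
\end{equation}
On $(0,\ell/2]$ put $v=rH$; a similar substitution is used in \cite[Section 2]{WW}. Then $|v|\le4/3$, and smoothness gives $\lambda/r\to1$ as $r\to0$. We have $r^2(-4\dot H-3H^2)=-4r\dot v+4v-3v^2$. Lemma \ref{ode} and $\sqrt a\le(1+a)/2$ give
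\begin{equation}\label{speed}
\Big|\frac{2\dot\lambda}\lambda-\frac vr\Big|\le|\dot z|\le-2\dot v+\frac{1+4v-3v^2}{2r}+\mathcal E.
\end{equation}
The two choices of sign yield
\begin{equation}\label{mono}
\frac d{dr}\Big(v+\log\frac\lambda r\Big)\le-\frac{3(v-1)^2}{4r}+\frac{\mathcal E}2,\qquad\frac d{dr}\big(v-\log\lambda\big)\le\frac1{3r}+\frac{\mathcal E}2.
\end{equation}
Integrating the first from $0$ to $r$ and the second from $r$ to $\ell/2$, we find
\begin{equation}\label{lam}
\lambda(r)\le Cr,\qquad\lambda(r)\le C(\ell/r)^{1/3}\lambda_*.
\end{equation}
The corresponding estimates hold for $\lambda_+$ on the other half.

{\bf Step 2: the scales.} Jensen's inequality gives $\Vol_g(M')\ge4\pi^2\int u\,dr$. By \eqref{hs}, the level tori of $r$ have $g^\sharp$-area at most $Cu$. So \eqref{conc} and Lemma \ref{minA}(1) give
\begin{equation}\label{sc1}
u_*\ell\le CV_0,\qquad A_0\le Cu_*.
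\end{equation}
We claim that, for both signs,
\begin{equation}\label{sc2}
A_0\le C\ell\lambda_{\pm*}.
\end{equation}
If $\m_-$ and $\m_+$ are independent, then $u_*\le|\m_-\wedge\m_+|_{G_*}\le\lambda_{-*}\lambda_{+*}$, and the claim follows from \eqref{lam} and \eqref{sc1}.

Otherwise $\lambda_-=\lambda_+$, and the surfaces $\{t={\rm const}\}$ are spheres. They are transverse to $X$, since $X$ has no zeros. Their images in $M$ thus have nonzero intersection number with an orbit. By Lemma \ref{strip} and \eqref{lam}, their average $g^\sharp$-area is at most $C\int_0^\ell\lambda\,dr\le C\ell\lambda_*$. Lemma \ref{minA}(2) proves the claim.

Since $\lambda_{\pm*}\le C\ell$, the inequalities \eqref{sc1} and \eqref{sc2} imply $\ell\approx u_*\approx\lambda_{\pm*}\approx1$. The torus $G_*$ has area $\approx1$ and a primitive lattice vector of length $\approx1$, so its diameter is bounded. Now \eqref{bg} follows from the formula for $g_0$.

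{\bf Step 3: the ends.} As $\lambda_*\approx\ell$, the first inequality in \eqref{mono} gives $\lambda\approx r$ and $\int_0^{\ell/2}(v-1)^2dr/r\le C$. By Cauchy--Schwarz,
\[
|\log(u/r)|\le C+C\sqrt{\log(\ell/r)}.
\]
By \eqref{speed}, the integral of $|\dot z|$ over each dyadic interval is bounded. Since $|\dot x|\le u\lambda^{-2}|\dot z|$, we obtain $\lambda|x-x_*|\le C_\epsilon r^{-\epsilon}$. These estimates compare $\bar g$ with $g_0$ as asserted.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}
We first sum the estimates on the strips. Let $\delta=\delta_n$ for $n\le s<n+1$.

\begin{lemma}\label{weight}
For $0<\epsilon\le1$, we have $\int_0^\ell(\delta/\sigma)^2\rho^{1+\epsilon}\,dr\le C_\epsilon$.
\end{lemma}
\begin{proof}
On $Q_n$ we have $\delta^2\le C(\kappa^2+\mu_n)$. The term $\kappa^2/\sigma^2=H^2$ is controlled by \eqref{conc}. For the other term, use $\rho^{1+\epsilon}\le Cu^{1+\epsilon/2}\le C\rho^{1+\epsilon/4}$. By \eqref{slow}, the values at $n$ and $j$ of the weight $u^{1+\epsilon/2}/\sigma=e^{\epsilon\bar w/2+\bar f}$ differ by a factor of at most $Ce^{3|n-j|/4}$. By the definition of $\mu_n$ and Lemma \ref{ode},
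\[
\sum_n\mu_n\frac{u^{1+\epsilon/2}}\sigma(n)\le C\int_0^\ell\frac{\bar\mu}{\sigma^2}\,u^{1+\epsilon/2}dr\le-C\int_0^\ell\dot H\rho^{1+\epsilon/4}dr.
\]
Integration by parts and \eqref{conc} bound the last integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Only case (C) remains. We have $d\vol_{g_0}\approx\rho\,dr\,d\theta\,d\xi$. Also $\sigma\le C\rho$ by \eqref{slow}, so $\rho$ changes by a bounded factor on each strip. The $L^p$ bounds follow from Lemma \ref{strip} and Proposition \ref{oneD}.

Let $D$ be the flat connection of the coordinates $(r,\theta,\xi)$. Then $|\nabla^{g_0}-D|_{g_0}\le C/\rho$. Since $|ds|_{\bar g}=|d\theta|_{\bar g}=1/\sigma$ and $\sigma'/\sigma=\kappa-\bar f'$, we have, with norms in $\bar g$,
\[
\sigma|Dg^\sharp|\le C\big(|\partial_sg^\sharp|+|\partial_\theta g^\sharp|+|\kappa-\bar f'||g^\sharp|\big).
\]
Lemma \ref{strip} then gives
\begin{equation}\label{Dg}
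\big\||Dg^\sharp|_{\bar g}\big\|_{L^q(Q_n)}\le C\delta_n/\sigma(n).
\end{equation}
For $0<\epsilon<2-q$, Proposition \ref{oneD}, Young's inequality and Lemma \ref{weight} yield
\begin{align*}
\int|\nabla^{g_0}g^\sharp|_{g_0}^q\,d\vol_{g_0}&\le C\int_0^\ell\big(\rho^{-q}+(\delta/\sigma)^q\big)\rho^{1-\epsilon}dr\\
&\le C\int_0^\ell\big(\rho^{1-q-\epsilon}+(\delta/\sigma)^2\rho^{3-q-\epsilon}\big)dr\le C.
\end{align*}
Everything descends to $M$, which proves \eqref{main}. The $g_0$-gradient of $d_g(x,\cdot)$ is bounded by $|g|_{g_0}^{1/2}$, so Morrey's inequality gives the H\"older and diameter bounds. Finiteness follows from \eqref{bg} and Cheeger's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Cheeger--Gromov compactness, we may assume that the metrics $g_{0,i}$ of Theorem \ref{thm1} converge smoothly to a metric $g_0$ on $M$. Normalize $\max|X_i|_{g_{0,i}}=1$. Then $X_i$ subconverges smoothly to a nonzero Killing field $X$ of $g_0$, whose zero set is a finite union of circles. The remaining statements follow from \eqref{main}, Rellich's theorem and interpolation.
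\end{proof}

\section{Gromov--Hausdorff and intrinsic flat convergence}\label{s4}

In this section we prove Theorem \ref{thm3}. The main point is that the metrics locally depend on two variables only. The $W^{1,q}$ bound then confines all shortcuts to thin tubes around orbits.

\subsection{The limit metric space}
By the H\"older bound and Arzel\`a--Ascoli, $d_{g_i}$ subconverges uniformly to a pseudodistance $d_*$. The quotient maps $(M,d_{g_i})\to M_*$ have distortion tending to zero. A compact limit of geodesic spaces is geodesic, so (1) follows.

Let $\mathcal M^4$ be the maximal function of $|g_\infty|^2$. Passing to the limit in Morrey's inequality gives $d_*(x,y)\le C\mathcal M(x)\,d_{g_0}(x,y)$ for all $x,y$. Apply Kirchheim's metric differentiability theorem \cite{Kirchheim} at density points of the sets $\{\mathcal M\le k\}$. For almost every $x$ we obtain a seminorm $N_x$ such that, in coordinates,
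\begin{equation}\label{md}
d_*(x+v,x+v')=N_x(v-v')+o(|v|+|v'|).
\end{equation}

\begin{proposition}\label{tangent}
Almost everywhere $N_x\le|\cdot|_{g_\infty}$, and \eqref{norm} holds almost everywhere on $\{\psi>0\}$.
\end{proposition}
\begin{proof}
{\bf Step 1: blow-up.} Near a point where $X\ne0$, choose smoothly converging charts in which $X_i=\partial_3=:e_3$. In these charts $g_i$ is independent of $x_3$. Along a subsequence, $|\partial g_i|$ converges weakly in $L^q$. Let $x$ satisfy \eqref{md} and be a Lebesgue point of this weak limit and of $g_\infty$.

Rescale about $x$ by factors tending to infinity sufficiently slowly. The rescaled metrics $\hat g_i$ converge in $W^{1,1}_{loc}(\R^2)$ to the constant metric $\hat g=g_\infty(x)$. The rescaled distances $\hat d_i(v,v')$ are invariant under vertical translations, and converge locally uniformly to $N(v-v')$, where $N=N_x$. Averaging the lengths of parallel segments gives $N\le|\cdot|_{\hat g}$. By the triangle inequality, $N$ is at most the right side $N'$ of \eqref{norm}.

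Suppose $N(e_3)>0$. Then $N'$ is a norm, with dual unit ball
\begin{equation}\label{dual}
\{\alpha:\ |\alpha|_{\hat g}\le1,\ |\alpha(e_3)|\le N(e_3)\}.
\end{equation}
Fix such an $\alpha$ and a coordinate ball $B_R$. We claim that, uniformly over curves $\gamma:[0,1]\to B_R$,
\begin{equation}\label{claim}
L_{\hat g_i}(\gamma)\ge\alpha(\gamma(1)-\gamma(0))-o(1).
\end{equation}

{\bf Step 2: proof of the claim.} By Sard's theorem and the coarea formula, $|\hat g_i-\hat g|$ has regular values $\epsilon_i\to0$ with the following properties in the planar disc of radius $R+2$: the level set has length $o(1)$, and the superlevel set has area $o(1)$. Choose a circle of radius between $R$ and $R+1$ which misses the level set. Inside it, the outermost level curves bound finitely many disjoint closed discs $\Delta_j$, with $\sum|\partial\Delta_j|=o(1)$. Their complement is connected and has almost full area. Hence $|\hat g_i-\hat g|<\epsilon_i$ on it.

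For bounded $P$ and $t$, we have uniformly
\begin{equation}\label{vert}
\hat d_i(P,P+te_3)\ge(1-o(1))N(e_3)|t|.
\end{equation}
For $|t|\ge1$ this follows from the convergence of $\hat d_i$. For $0<|t|<1$, choose an integer $n$ with $1\le n|t|\le2$, and use $\hat d_i(P,P+nte_3)\le n\,\hat d_i(P,P+te_3)$.

Follow $\gamma$ until it first meets a tube $\Delta_j\times\R$. Cut it there and at its last point in the same tube, and continue. Each tube is used at most once. A piece outside the tubes, with ends $P,P'$, has length at least $(1-o(1))|\alpha(P'-P)|$. If a piece has both ends on $\partial\Delta_j\times\R$, we can move one end along $\partial\Delta_j$ to the vertical line through the other. By \eqref{vert}, its length is at least
\[
(1-o(1))|\alpha(P'-P)|-C|\partial\Delta_j|.
\]
There are at most two other pieces, containing the ends of $\gamma$. Their horizontal displacement is $o(1)$, so their length is at least $|\alpha(P'-P)|-o(1)$ by the convergence of $\hat d_i$. Summing proves \eqref{claim}.

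{\bf Step 3.} Minimizing geodesics from $0$ to a fixed $v$ have bounded length. Since $N'$ is a norm, \eqref{claim} shows that they cannot reach $\partial B_R$ when $R$ and then $i$ are large. Applying \eqref{claim} to these geodesics gives $N(v)\ge N'(v)$.
\end{proof}

Suppose that $N_x$ is a norm. Then $d_*(x,\cdot)\ge cr$ on each small coordinate sphere of radius $r$ about $x$. The same bound holds outside the sphere, because $d_*$ is a uniform limit of length metrics. Hence $x$ is identified with no other point, and by \eqref{md} the tangent cone at $x$ is $(T_xM,N_x)$. The set \eqref{dual} is an ellipsoid only when $\psi(x)=1$. This proves (2).

\subsection{Intrinsic flat convergence}
Define $\iota_i(x)=d_{g_i}(x,\cdot)$ and $\iota(x)=d_*(x,\cdot)$. These maps embed $(M,d_{g_i})$ and $M_*$ isometrically in the Banach space $C(M)$, and $\iota_i\to\iota$ uniformly. The integral cycles $T_i=\iota_{i\#}[\![M]\!]$ have bounded mass and lie in a common compact set. By the compactness and closure theorems \cite[Theorems 5.2 and 8.5]{AK}, they subconverge weakly to an integral cycle $T$. In a Banach space, weak convergence of integral cycles of bounded mass implies flat convergence \cite{Wenger}. This gives intrinsic flat convergence.

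If $\pi$ is Lipschitz on $C(M)$, the functions $\pi\circ\iota_i$ converge uniformly and are bounded in every $W^{1,p}$. By the weak continuity of determinants,
\[
T(\pi_0\,d\pi_1\wedge d\pi_2\wedge d\pi_3)=\int_M(\pi_0\circ\iota)\,d(\pi_1\circ\iota)\wedge d(\pi_2\circ\iota)\wedge d(\pi_3\circ\iota).
\]
The integrand vanishes almost everywhere on $\{\psi=0\}$, where all three differentials annihilate $X$. Up to a null set, $\iota$ is injective on $\{\psi>0\}$. For each $\epsilon>0$, this set splits into countably many pieces on which $d_*$ is $(1+\epsilon)$-bi-Lipschitz to a fixed norm \cite{Kirchheim}. Linear functions on these pieces extend to Lipschitz functions on $C(M)$. By the definition of mass (see \cite[Section 9]{AK}), $\|T\|$ is thus the image of $j\,d\vol_{g_\infty}$, where $j$ is the maximum of $|\alpha_1\wedge\alpha_2\wedge\alpha_3|_{g_\infty}$ over covectors in \eqref{dual}.

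To compute $j$, use an orthonormal basis whose last vector is parallel to $X$. We must maximize the determinant of a matrix whose rows have length at most $1$ and whose last column has entries in $[-\psi,\psi]$. Let $t\le3\psi^2$ be the squared length of that column. Hadamard's inequality for the columns bounds the determinant by $\sqrt t\,(3-t)/2\le J(\psi)$. Equality holds for three unit rows with last entry $\min\{\psi,1/\sqrt3\}$ whose horizontal parts make angles of $2\pi/3$. So $j=J(\psi)$, and Theorem \ref{thm3} is proved.\qed

\begin{remark}\label{rem}
If $g_i\to g_\infty$ locally uniformly on an open set of full measure, then $\psi=1$ almost everywhere. This is the situation in \cite{WW}. It also occurs whenever the $g_i$ are invariant under a two-torus. The flat case is clear. Otherwise a generic circle subgroup has no fixed points and a rotationally symmetric base. With the fixed points of the rotation as poles, the construction of Section \ref{s3} makes $g_i^\sharp$ a function of $r$ alone. Then \eqref{main} gives locally uniform convergence away from two circles.
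\end{remark}

\section{Nonnegative distributional scalar curvature of the limit metric}\label{s5}

We define the scalar curvature distribution and prove its nonnegativity on $\{X\ne0\}$ by lower semicontinuity. If $X$ has zeros, we show that the limit acquires a second symmetry, and that its cone angles along the two singular orbits are at most $2\pi$.

\subsection{The scalar curvature distribution}
Let $g$ satisfy $g^{\pm1}\in L^p$ and $g\in W^{1,q}$ for all $p<\infty$ and $q<2$. Suppose that $g$ is invariant under a smooth field $X$. In a chart with $X=\partial_3$, write $g$ in the form \eqref{form}. Let $\omega$ be the connection form of the Gram--Schmidt frame of $h$, with the sign for which $d\omega=K_h\,dA_h$ when $h$ is smooth. For a test function $\phi$, set
\begin{equation}\label{S}
\mathcal S_X(\phi)=2\int\!\!\int\Big(\omega\wedge d\phi-\phi\,\big(|df|_h^2+\tfrac14e^{4f}|\Omega|_h^2\big)\,dA_h\Big)\,dx_3,
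\end{equation}
where the inner integral is over $\{x_3={\rm const}\}$. We have $\omega\in L^q$. So \eqref{S} is a distribution as soon as the quadratic term is locally integrable, which we prove below for $g_\infty$. For smooth metrics, Lemma \ref{scal} gives
\[
\mathcal S_X(\phi)=\int\phi\,|X|_g^{-1}\,\Scal_g\,d\vol_g.
\]
Mollifying $g$ in $(x_1,x_2)$ shows that the first term of \eqref{S} is independent of the chart. The second term is tensorial.

Suppose that $g\in W^{1,2}$ and $g^{\pm1}\in L^\infty$ on an open set. There the mollified metrics converge in $W^{1,2}$, and boundedly almost everywhere. Passing to the limit shows that the Lee--LeFloch pairing satisfies
\begin{equation}\label{LL}
\langle\Scal_g,v\rangle=\mathcal S_X(|X|_g\,v)
\end{equation}
for compactly supported $v\in W^{1,2}\cap L^\infty$. Since $\omega\in L^2$, nonnegativity of $\mathcal S_X$ extends to test functions of this class.

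\subsection{Nonnegativity away from the zeros of $X$}

\begin{proposition}\label{lsc}
On $\{X\ne0\}$, the expression $\mathcal S_X$ for $g_\infty$ is a nonnegative distribution.
\end{proposition}
\begin{proof}
Use converging charts with $X_i=\partial_3$, and let $\phi\ge0$. The quadratic term for $g_i$ has the form $\int\phi|\Theta_i|^2dx$. Both $\Theta_i$ and $\omega_i$ are linear in $\partial g_i$. Their coefficients are continuous functions of $g_i$, bounded by powers of $|g_i|+|g_i^{-1}|$, and so converge in every $L^p$. Hence $\omega_i\rightharpoonup\omega_\infty$ and $\Theta_i\rightharpoonup\Theta_\infty$ in $L^q$. Since $\Scal_{g_i}\ge0$,
\[
\int\phi|\Theta_\infty|^2dx\le\liminf_{i\to\infty}\int\phi|\Theta_i|^2dx\le\int\!\!\int\omega_\infty\wedge d\phi\;dx_3<\infty.\qedhere
\]
\end{proof}

\subsection{Nonnegativity on $M$}
The remaining case needs a sharp inequality for the averaged metric. We use the notation of case (C) in Section \ref{s3}.

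\begin{lemma}\label{cone}
For $s$ in a subset of $[n,n+1]$ of measure at least $1/2$, we have $\lambda_-H\le e^{C\delta_n}$.
\end{lemma}
\begin{proof}
By \eqref{osc}, for $s_0$ in such a subset,
\[
\sup_\theta\big(|\tilde w|+|\tilde f|\big)(s_0,\theta)+\|\partial_s\tilde w(s_0,\cdot)\|_{L^{3/2}}\le C\delta_n.
\]
We may assume $H(s_0)>0$. Let $\gamma$ be the bounded harmonic function on $\{s\le s_0\}$ with $\partial_s\gamma=-\partial_s\tilde w$ on the boundary and $\min\gamma=0$. It is smooth at the pole, and $\gamma\le C\delta_n$.

On the solid torus over $\{s\le s_0\}$, modify the original metric $g$ by replacing $w$ with $w+\gamma$. Since $\gamma\ge0$, the inequality \eqref{pde} persists, so the scalar curvature is still nonnegative. By Lemma \ref{scal}, the boundary has mean curvature $e^{f-w-\gamma}\kappa\ge e^{-C\delta_n}H$. On the boundary, $\eta$ has the same periods as $d\xi+\bar a\,d\theta$, by Stokes' theorem. The boundary is therefore $e^{C\delta_n}$-bi-Lipschitz to the flat torus $G$, by a map preserving the meridian class.

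Minimize area in the relative homology class of a meridian disc. As the boundary is strictly mean convex, we obtain a stable free boundary minimal surface. It has a component $\Sigma$ whose boundary represents a nonzero multiple of $\m_-$, and so has length at least $2\pi e^{-C\delta_n}\lambda_-$. The stability inequality for the constant function and Gauss--Bonnet show that the integral over $\partial\Sigma$ of the mean curvature of the boundary torus is at most $2\pi\chi(\Sigma)\le2\pi$; see \cite{Ambrozio}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The last assertion follows from the others by \eqref{LL}. By Proposition \ref{lsc}, we may assume that $X$ has zeros.

{\bf Step 1: the limit is torus invariant.} In the flat case and in case (P), $|X_i|_{g_{0,i}}$ is constant. So we are in case (C). By Proposition \ref{oneD}, we can choose lattice bases and a subsequence so that $\m_\pm$ are fixed, while $\ell$ and $G_*$ converge. The generators of the circle actions are primitive lattice vectors. They tend to infinity, since otherwise they are constant along a subsequence and $X$ has no zeros.

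It follows that $\Gamma$ is eventually trivial. Indeed, a nontrivial element preserves $G_*$, so it acts on the lattice by one of finitely many reflections, and it fixes the generator. We may thus identify the manifolds by their torus coordinates. This changes the limit only by a diffeomorphism.

Since $\sigma$ is $u$ divided by the length of the generator, $\sigma\to0$ locally uniformly in $0<r<\ell$. By Lemma \ref{weight}, $\delta^2\rho^2\le C\sigma$, so $\delta\to0$ in the same sense. Lemma \ref{strip} shows that $\bar g_i\to g_\infty$ in $L^1_{loc}$. Thus $g_\infty=dr^2+G(r)$ is torus invariant. The strips shrink, and $\delta/\sigma$ is bounded in $L^2_{loc}(dr)$, so \eqref{Dg} gives $G\in W^{1,2}_{loc}(0,\ell)$. By the concavity of $u^{3/4}$, the functions $H$ converge almost everywhere. Lemma \ref{cone} now gives, for the limit,
\begin{equation}\label{angle}
\lambda_-H\le1\quad\text{almost everywhere}.
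\end{equation}

Let $X'$ be an element of the Lie algebra of the torus proportional to neither of $\m_\pm$. It has no zeros. Proposition \ref{lsc} and \eqref{LL}, applied to both $X$ and $X'$, give $\mathcal S_{X'}\ge0$ on $\{0<r<\ell\}$.

{\bf Step 2: the singular orbits.} It suffices to consider $r=0$. Take a chart for $X'$ whose transversal is a meridian disc, with polar coordinates $(r,\vartheta)$. Scale $X'$ so that $|\m_-\wedge X'|_G=u$. The base metric is then $|X'|^2dr^2+u^2d\vartheta^2$. On the punctured disc, up to an exact form,
\[
\omega=\big(1-\dot u/|X'|\big)\,d\vartheta.
\]
Since $u/|X'|\le\lambda_-$, the coefficient is nonnegative by \eqref{angle}. Hence $\int\omega\wedge d\zeta_\epsilon\ge0$ for a nonincreasing cutoff $\zeta_\epsilon=\zeta(r/\epsilon)$ equal to $1$ near $r=0$.

Let $\phi\ge0$. On each slice, $\phi$ differs from its value at the center by $O(r)$. As $\omega\in L^1$, we get $\int\omega\wedge d(\zeta_\epsilon\phi)\ge-o(1)$. Combine this with $\mathcal S_{X'}((1-\zeta_\epsilon)\phi)\ge0$ and let $\epsilon\to0$. By monotone convergence, the quadratic term is integrable and $\mathcal S_{X'}(\phi)\ge0$.
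\end{proof}

\appendix
\section{Examples}\label{app}

We prove Theorem \ref{thm5}. For drawstrings along a fixed set of fibers, a lower bound for $\MinA$ is contained in \cite[Theorem 1.5]{KX2}. We need a bound which is independent of that set.

\subsection{Dense drawstrings}
Let $g_0=h_{\Sph^2}+d\xi^2$. Fix finitely many points $x_j\in\Sph^2$, numbers $c_j\ge0$, and a small $r_*$ such that the discs of radius $r_*$ about the $x_j$ are disjoint. Constants $C$ may depend on these data. Let $\chi$ increase from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. Let $\zeta$ be a cutoff which is $1$ on $[0,r_*/2]$ and $0$ near $r_*$. In polar coordinates $(r,\vartheta)$ about $x_j$, and for large $n$, define
\[
f=-c_j\,\chi\Big(\frac1n\log\log\frac1r\Big),\qquad w'(r)=-\frac{\zeta(r)}{\sin r}\int_0^rf'(t)^2\sin t\,dt,
\]
with $f=w=0$ outside the discs. Put $g^{(n)}=e^{2w-2f}h_{\Sph^2}+e^{2f}d\xi^2$. We have
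\begin{equation}\label{ds}
|f'|\le\frac C{nr\log(1/r)},\qquad|w'|\le\frac C{n^2r\log(1/r)},
\end{equation}
and both derivatives vanish when $\log(1/r)\ge e^{2n}$. Hence $0\le w\le C/n$. The metrics are uniformly comparable to $g_0$. They converge to it in $W^{1,2}$, and smoothly away from the fibers over the $x_j$. Since $1-\Delta w=1+|f'|^2+o(1)$, Lemma \ref{scal} shows that they have positive scalar curvature.

\begin{lemma}\label{exMinA}
There is a universal $A_0>0$ such that $\MinA(g^{(n)})\ge A_0$ for all large $n$.
\end{lemma}
\begin{proof}
Let $\Sigma_n$ be closed $g^{(n)}$-minimal surfaces of area at most $1$, with $n\to\infty$. Let $\nu_r,\nu_\vartheta,\nu_\xi$ be the orthonormal components of the normal. For any vector field $Z$,
\begin{equation}\label{div}
{\rm div}_{\Sigma_n}Z={\rm tr}_{\Sigma_n}(\nabla^{g_0}Z)+(1+\nu_\xi^2)Z(w)-2\nu_\xi^2Z(f),
\end{equation}
with the trace taken in $g^{(n)}$. For $Z=e^{-w}\phi(r)\partial_r$ with $\phi\ge0$, this and \eqref{ds} give
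\begin{align*}
e^w{\rm div}_{\Sigma_n}Z&=\phi'(1-\nu_r^2)+\phi(\cot r+w')(1-\nu_\vartheta^2)-2\phi f'\nu_\xi^2\\
&\ge\phi'(1-\nu_r^2)+\frac\phi{2r}(1-\nu_\vartheta^2).
\end{align*}
Taking $\phi=\min\{r/t,1\}\zeta$ with $t<r_*/2$ and integrating, we find
\begin{equation}\label{tube}
\frac{\Area(\Sigma_n\cap\{r<t\})}t+\int_{\Sigma_n\cap\{t<r<r_*/2\}}\frac{\nu_\xi^2}r\le C\,\Area\big(\Sigma_n\cap\{\tfrac{r_*}2\le r\le r_*\}\big).
\end{equation}
In particular, $\Sigma_n$ has a point outside all the tubes $\{r<r_*/2\}$. By the monotonicity formula, a subsequence converges to a varifold with density at least $1$ at some point.

By \eqref{ds} and \eqref{tube}, $\int_{\Sigma_n}\nu_\xi^2|f'|\le C/n$. Summing over dyadic ranges of $r$ gives
\[
\int_{\Sigma_n}|w'|\le\frac C{n^2}\sum_{1\le k\le Ce^{2n}}\frac1k\le\frac Cn.
\]
The first term of \eqref{div} is bounded, and by \eqref{tube} no area concentrates on the fibers. So the limit varifold is stationary in all of $(\Sph^2\times\Sph^1,g_0)$, and its mass is the limit of the areas. The monotonicity formula for $g_0$ bounds this mass below by a universal constant.
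\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}(1)]
Let $\psi_0:\Sph^2\to[0,1]$ be lower semicontinuous. For each $i$, partition $\Sph^2$ into finitely many sets of diameter at most $1/i$. In each set choose a point $x_j$ at which $\psi_0$ is within $1/i$ of its infimum on that set. Take $e^{-c_j}=\max\{\psi_0(x_j),1/i\}$ and $r_*\le1/i$. Let $g_i=g^{(n)}$, with $n$ so large that Lemma \ref{exMinA} applies and that $g_i^{\pm1}$ is within $1/i$ of $g_0^{\pm1}$ in $W^{1,2}\cap L^i$. Write $\varphi_i=e^f$.

Every $x\in\Sph^2$ is a limit of points $y_i$ with $\varphi_i(y_i)\le\psi_0(x)+1/i$. Moving along the fibers over $y_i$ shows that $\psi\le\psi_0$. Conversely, $g_i\ge h_{\Sph^2}+\varphi_i^2d\xi^2$. For each $\epsilon>0$, lower semicontinuity gives $\varphi_i\ge\psi_0(x)-\epsilon$ on a fixed neighborhood of $x$ when $i$ is large. Hence $\psi\ge\psi_0$.
\end{proof}

\subsection{Killing fields with zeros}
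The second example is an explicit version of Ilmanen's deep wells; see the appendix of \cite{SW}.

\begin{proof}[Proof of Theorem \ref{thm5}(2)]
Let $r$ be the distance from a point of the unit sphere $\Sph^3$. For small $\epsilon>0$, put
\[
\delta=e^{-\epsilon^{-4}},\qquad P=(1+\delta-\cos r)^{-1/2},\qquad\Psi=1+\epsilon\sqrt P,\qquad g=\Psi^4g_{\Sph^3}.
\]
The metric $P^4g_{\Sph^3}$ is round, so $LP>0$ for $L=-\Delta+\frac34$. Since $L\sqrt P\ge LP/(2\sqrt P)$, we have $\Scal_g>0$. The volume is at most $C+C\epsilon^6\log(1/\delta)\le C$. The diameter is at least $\epsilon^2\int P\,dr\ge c\,\epsilon^{-2}$.

With $t=1-\cos r$, the function
\[
\Psi\sqrt{\sin r}=\sqrt{\sin r}+\epsilon\Big(\frac t{t+\delta}\Big)^{1/4}(2-t)^{1/4}
\]
has positive derivative on $0<r\le1$ when $\epsilon$ is small. The level spheres in this range are thus strictly convex, and every closed minimal surface meets $\{r\ge1\}$. On $\{r\ge1/2\}$ the metrics converge smoothly to the round metric. The monotonicity formula therefore bounds $\MinA$ from below.
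\end{proof}

\end{document}
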